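# Surface groups without Cannon–Thurston maps in real hyperbolic space: a short proof in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dular showed that the closed surface group of genus 431 embeds in a convex cocompact group of isometries of a real hyperbolic space so that no Cannon–Thurston map exists. We give a short proof that works in every genus $g\ge2$. The new step is a recursive presentation of the genus-two surface group with redundant generators. It replaces the construction of a large surface fitted to the ambient complex.

## 1. Introduction

Let $\Gamma_g$ be the fundamental group of the closed orientable surface of genus $g$. Let $\Gamma$ be a hyperbolic group and $\rho\colon\Gamma\to\operatorname{Isom}(\mathbb H^q)$ a representation. A *Cannon–Thurston map* for $\rho$ is a continuous extension $\Gamma\cup\partial\Gamma\to\mathbb H^q\cup\partial\mathbb H^q$ of an orbit map that sends $\partial\Gamma$ into $\partial\mathbb H^q$. We write $\gamma^+$ and $\gamma^-$ for the attracting and repelling fixed points of a loxodromic element $\gamma$.

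**Previous results.** Extending work of Cannon and Thurston [CT], Mj proved that discrete faithful purely loxodromic representations of $\Gamma_g$ have Cannon–Thurston maps when $q=3$ [M1]. He asked whether this holds for all $q$ [M2, Question 6.13]. Baker and Riley [BR] found a free subgroup of an abstract hyperbolic group with no Cannon–Thurston map. By amalgamation, Matsuda and Oguni [MO] replaced the free group by any non-elementary hyperbolic group.

Dular [Du] answered Mj's question negatively, with a construction he credits to the model GPT-6 Astra. His main theorem is the case $g=431$ of the theorem below. He also treats the free group of rank 287 and, by a further construction, all $g\ge431$. The preprint [Pr] gives another convex cocompact group containing a free subgroup, of rank 785, with no Cannon–Thurston map.

**Theorem.** *There exist a positive integer $q$, a torsion-free hyperbolic group $K$, and a faithful discrete convex cocompact representation $\sigma\colon K\to\operatorname{Isom}(\mathbb H^q)$ with the following property. For every $g\ge2$ there is an injective homomorphism $\iota\colon\Gamma_g\to K$ such that, for $\rho=\sigma\circ\iota$:*

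1. *$\rho$ is purely loxodromic, and the translation lengths of non-trivial elements have a positive lower bound independent of $g$;*
2. *there are non-trivial $\beta,\delta\in\Gamma_g$ and a sequence $h_n\in\Gamma_g$ with*
$$h_n\delta^+\to\beta^+\ \text{ in }\partial\Gamma_g,\qquad \rho(h_n)\rho(\delta)^+\to\rho(\beta)^-\neq\rho(\beta)^+;$$
3. *$\rho$ has no Cannon–Thurston map and is not convex cocompact.*

**What is new.** As in [Du], we amalgamate a Baker–Riley group with a surface group, realize the result by a complex of octagons, and apply a theorem of Desgroseilliers and Haglund. The work lies in building the complex. In [Du] this takes specially designed words, an explicit description of the resulting link, a surface made of 287 octagons, and a gluing map chosen to make the two links compatible.

We start instead from the standard one-octagon surface of genus two and add redundant generators by a recursion (Lemma 2). This yields arbitrarily many generators that are far apart in the link. The gluing then needs no comparison of links. Moreover, the size of the Baker–Riley group no longer affects the genus, so any words with neither doubled letters nor repeated two-letter subwords will do (Lemma 3). Higher genera are subgroups of finite index and need no separate construction. The cases $2\le g\le430$ appear to be new, as does the rank-three example in the final remark.

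**What is borrowed.** The group in Section 4 and its free subgroup come from [BR]. Cutting its relators into right-angled polygons is Wise's method [W], also used in [BBD], [BR] and [Du]. Gluing along generators that are far apart in a link goes back to [BBD]. The sequence $h_n$ and the computation of its limits follow [Du], which builds on [HMS]. All these steps are proved below. The only result we use beyond textbook material is the Desgroseilliers–Haglund theorem, which plays the same role here as in [Du].

## 2. Octagonal presentations

A *corner* of a finite presentation $\langle S\mid\mathcal R\rangle$ is an occurrence of two consecutive letters $xy$ in a relator, read cyclically. The *link* is the graph with vertex set $S\sqcup S^{-1}$ and one edge joining $x^{-1}$ to $y$ for each corner $xy$. It is the link of the vertex of the presentation complex. Two corners give parallel edges exactly when they spell equal or mutually inverse words.

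A *short cycle* is a loop, a pair of parallel edges, or a triangle. Call a finite presentation **octagonal** if every relator has length 8, every generator occurs in a relator, and the link has no short cycle.

We use the following result [DH, Theorem 1.7].

**Theorem (Desgroseilliers–Haglund).** *Let $X$ be a simply connected, locally compact complex of regular Euclidean $2m$-gons, $m\ge4$, whose vertex links are simple graphs of girth at least four. Every uniform lattice of $X$ has a faithful discrete convex cocompact representation in $\operatorname{Isom}(\mathbb H^q)$ for some $q$.*

**Lemma 1.** *Let $\langle S\mid\mathcal R\rangle$ be an octagonal presentation of a group $H$.*

(a) *$H$ is torsion-free and hyperbolic, and has a faithful discrete convex cocompact representation in some $\operatorname{Isom}(\mathbb H^q)$.*

(b) *If $T\subset S$ and no edge of the link has both ends in $T\cup T^{-1}$, then $T$ is a free basis of a quasi-isometrically embedded subgroup of $H$.*

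*Proof.* Let $X$ be the universal cover of the presentation complex, with each face made a regular right-angled hyperbolic octagon. Every cycle in a vertex link has length at least $2\pi$, so $X$ is CAT($-1$) [BH, II.5]. Since $H$ acts freely, properly and cocompactly on $X$, it is torsion-free and hyperbolic. With regular Euclidean faces instead, $X$ satisfies the hypotheses of the theorem above, and $H$ is a uniform lattice. This proves (a).

A reduced word in $T$ labels an edge path whose consecutive edges are at link distance at least $\pi$. This path is a local geodesic, hence a geodesic. So the word moves the base vertex by a distance proportional to its length, which proves (b). ∎

## 3. The genus-two surface group

**Lemma 2.** *For every $N\ge1$, the group $\Gamma_2$ has an octagonal presentation with a set $T$ of $N+1$ generators satisfying:*

($*$) *if a path of length at most two in the link joins distinct vertices of $T\cup T^{-1}$, then it has length two and its ends are mutually inverse.*

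*Proof.* Take generators $z_0,z_1,\dots,z_{7N}$ and relators
$$
\begin{aligned}
P&=z_0\,z_1\,z_0^{-1}\,z_1^{-1}\,z_2\,z_3\,z_2^{-1}\,z_3^{-1},\\
Q&=z_4\,z_3\,z_0^{-1}\,z_3^{-1}\,z_2\,z_1^{-1}\,z_0\,z_3,\\
R_k&=z_{k+1}\,z_k\;z_{k-1}^{-1}\,z_k\;z_{k-3}\,z_k\;z_{k-3}^{-1}\,z_k\qquad(4\le k<7N).
\end{aligned}
$$
The word $P$ is the standard relator of $\Gamma_2$. Each subsequent relator merely defines its first letter in terms of earlier generators. So this is a presentation of $\Gamma_2$.

In every corner the two subscripts differ by 1 or 3. Hence the link is bipartite, by parity of the subscript, and has no loops or triangles. For the same reason $T=\{z_0,z_7,z_{14},\dots,z_{7N}\}$ satisfies ($*$). It remains to exclude parallel edges.

The corners whose larger subscript is a given $k\ge4$ are $z_ky$ and $yz_k$, where

- $y=z_{k-1}$, in the relator defining $z_k$;
- $y=z_{k-1}^{-1}$, $z_{k-3}$ or $z_{k-3}^{-1}$, in $R_k$ (if $k<7N$).

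Each occurs once, and no two are mutually inverse.

The remaining corners are the eight corners of $P$ and six corners of $Q$. Invert each, if necessary, to the form $xy$ where $x$ has even subscript. They occupy distinct boxes of the table below, in which $Pi$ and $Qi$ denote the corners starting at the $i$-th letter of $P$ and $Q$.

| $x\backslash y$ | $z_1$ | $z_1^{-1}$ | $z_3$ | $z_3^{-1}$ |
|---|---|---|---|---|
| $z_0$ | $P1$ | $P2$ | $Q7$ | $Q2$ |
| $z_0^{-1}$ | $Q6$ | $P3$ | $P8$ | $Q3$ |
| $z_2$ | | $Q5$ | $P5$ | $P6$ |
| $z_2^{-1}$ | $P4$ | | $Q4$ | $P7$ |

So there are no parallel edges. ∎

## 4. The Baker–Riley group

An Euler circuit in the complete loopless directed graph on $n$ letters spells a positive word of length $n(n-1)$ in which

($\dagger$) consecutive letters are distinct, and no two-letter subword occurs twice.

Fix any integers $M>29$ and $N>29M$. By cutting up two such words, choose positive words $C_i$ in letters $c_1,\dots,c_M$ and $D_{ij}$ in letters $d_1,\dots,d_N$, for $1\le i\le M$ and $1\le j\le N$, that all have length 29 and jointly satisfy ($\dagger$). Put
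$$
G=\big\langle\, b,\ c_i,\ d_j\ \big|\ b^{-1}c_ib=C_i,\ \ c_i^{-1}d_jc_i=D_{ij}\,\big\rangle. \tag{1}
$$

**Lemma 3.**

(a) *The elements $b,d_1,\dots,d_N$ freely generate a subgroup $F$ of $G$, and $c_1\ne1$ in $G$.*

(b) *$G$ has an octagonal presentation whose generators include those of (1), and whose link has no edge joining a generator to its inverse.*

*Proof.* (a) By ($\dagger$), in a reduced product of the words $C_i^{\pm1}$ each factor loses at most one letter at each end to cancellation. So the $C_i$ freely generate a subgroup of the free group $C$ on the $c_i$. Likewise the $D_{ij}$ freely generate a subgroup of the free group $D$ on the $d_j$.

Thus $A=\langle c_i,d_j\mid c_i^{-1}d_jc_i=D_{ij}\rangle$ is an HNN extension of $D$ with stable letters $c_i$, and $D$ embeds in $A$. The homomorphism $A\to C$ killing the $d_j$ shows that $C$ also embeds and that $C\cap D=1$. In turn $G$ is an HNN extension of $A$ with stable letter $b$. Both associated subgroups lie in $C$, so they meet $D$ trivially. By Britton's lemma [LS, IV.2], $A$ embeds in $G$ and every non-empty reduced word in $b,d_1,\dots,d_N$ is non-trivial.

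(b) Each relation of (1) has the form $p_1p_2p_3=W$, where the $p_k$ are letters and $W$ is a positive word of length 29. Call the 28 corners within $W$ *inner* and the other four *outer*. Use the same names for the corresponding edges of the link $L$ of (1). Then:

- No corner involves the same generator twice. So $L$ has no loop and no edge joining a generator to its inverse.
- No edge is parallel to an inner edge. Among inner edges this is ($\dagger$). An outer corner, unlike an inner one, involves two of the three alphabets $\{b\}$, $\{c_i\}$, $\{d_j\}$.
- Each inner edge joins a generator to the inverse of a generator. So there is no triangle of inner edges.

Write $W=W_0W_1W_2W_3W_4$ with lengths $7,5,5,5,7$. For each relation introduce four new generators $t_0,\dots,t_3$, and replace the relation by five relations of length eight:
$$
t_0=W_0,\qquad t_{k-1}W_k=p_kt_k\quad(k=1,2,3),\qquad t_3W_4=1.
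$$
Eliminating the $t_k$ recovers $p_1p_2p_3=W$, so the group is unchanged.

Geometrically, we have cut each 32-gon into five octagons along four disjoint diagonals. The diagonal $t_k$ runs from the end of the path $p_1\cdots p_k$ to the end of the path $W_0\cdots W_k$. The eight endpoints are distinct corners and include all four outer ones. Hence the new link is obtained from $L$ by subdividing some edges, among them all the outer edges.

A short cycle in the new link would therefore come from a loop of $L$, from two parallel edges at least one of which is inner, or from a triangle of inner edges. None of these exists. Nor does the subdivision create an edge joining a generator to its inverse. ∎

## 5. Proof of the theorem

**The ambient group.** Take the presentations of $\Gamma_2$ and $G$ from Lemmas 2 and 3, with the same $N$. Identify $T$ with $\{b,d_1,\dots,d_N\}$ by any bijection, and let $K$ be the group defined by the union of the two presentations.

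The set $T$ is a free basis of $F\le G$. By ($*$) and Lemma 1(b), it is also a free basis of a quasi-isometrically embedded subgroup of $\Gamma_2$. Hence
$$K=G*_F\Gamma_2,$$
and both factors embed in $K$.

The link for $K$ is the union of the two links along the vertex set $T\cup T^{-1}$. A short cycle would have to use edges of both. It would then contain a path of length at most two, in the link for $\Gamma_2$, between distinct vertices of $T\cup T^{-1}$. By ($*$), the rest of the cycle would be a single edge of the link for $G$ joining a generator to its inverse. Lemma 3(b) excludes this.

So the presentation of $K$ is octagonal. By Lemma 1(a), $K$ is torsion-free and hyperbolic, and has a faithful discrete convex cocompact representation $\sigma\colon K\to\operatorname{Isom}(\mathbb H^q)$.

Given $g\ge2$, put $e=g-1$. The kernel of a surjection $\Gamma_2\to\mathbb Z/e\mathbb Z$ is a copy of $\Gamma_g$ that contains all $e$-th powers in $\Gamma_2$. Let $\iota$ be its inclusion in $K$.

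**Proof of 1.** The group $K$ acts properly and cocompactly on a non-empty closed convex set $Y\subset\mathbb H^q$. The action is free because $K$ is torsion-free. So there is $\varepsilon>0$ such that every non-trivial element moves every point of $Y$ by at least $\varepsilon$. Nearest-point projection to $Y$ is equivariant and 1-Lipschitz, so the same bound holds on all of $\mathbb H^q$. Thus every non-trivial element of $\sigma(K)$ is loxodromic, with translation length at least $\varepsilon$.

**Proof of 2.** Put $\beta=b^e$, $\delta=d_1^e$ and $c=c_1$. By the relations (1), $u_n=\beta^{-2n}c\beta^{2n}$ equals a positive word in the $c_i$. Therefore $w_n=u_n^{-1}d_1u_n$ equals a positive word in the $d_j$. Define
$$
h_n=\beta^nw_n^e=(\beta^{-n}c^{-1})(\beta^{2n}\delta)(\beta^{-2n}c)\,\beta^{2n}. \tag{2}
$$
The elements $\beta$, $\delta$ and $h_n$ are products of $e$-th powers of elements of $F$, so they lie in $F\cap\Gamma_g$.

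In $\partial F$, the point $h_n\delta^+$ is an infinite positive word beginning with $b^{en}$. Hence $h_n\delta^+\to\beta^+$ in $\partial F$. Since $F$ is quasi-isometrically embedded in $\Gamma_2$, the same holds in $\partial\Gamma_2=\partial\Gamma_g$.

Now work in $\partial\mathbb H^q$, omitting $\sigma$ from the notation. The exponent sum of $b$ defines a homomorphism $G\to\mathbb Z$, so neither $c$ nor $\delta$ has a non-trivial power in common with $\beta$. In a discrete group, loxodromic elements that share a fixed point have a common non-trivial power. So neither $c$ nor $\delta$ fixes $\beta^+$ or $\beta^-$. In particular $\delta^+\ne\beta^-$.

The powers $\beta^{\pm n}$ converge to $\beta^\pm$ uniformly on compact subsets of $\partial\mathbb H^q\setminus\{\beta^\mp\}$. Applying the four factors in (2) to $\delta^+$ in turn therefore gives
$$
\begin{aligned}
x_n=\beta^{2n}\delta^+&\to\beta^+ &&\text{since }\delta^+\ne\beta^-,\\
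x'_n=\beta^{-2n}c\,x_n&\to\beta^- &&\text{since }c\beta^+\ne\beta^+,\\
x''_n=\beta^{2n}\delta\,x'_n&\to\beta^+ &&\text{since }\delta\beta^-\ne\beta^-,\\
h_n\delta^+=\beta^{-n}c^{-1}x''_n&\to\beta^- &&\text{since }c^{-1}\beta^+\ne\beta^+.
\end{aligned}
$$

**Proof of 3.** A Cannon–Thurston map is equivariant and sends $\gamma^+=\lim\gamma^n$ to $\rho(\gamma)^+$ for each $\gamma\ne1$. By continuity, the first limit in 2 would force $\rho(h_n)\rho(\delta)^+\to\rho(\beta)^+$, contradicting the second. So no such map exists.

Finally, an orbit map of a convex cocompact representation is a quasi-isometric embedding, and so extends continuously to the boundary [BH, III.H.3.9]. Hence $\rho$ is not convex cocompact. ∎

**Remark (the free group of rank three).** In Lemma 2, replace $P$ by $z_2^{-1}z_1z_0z_1z_2z_1z_0^{-1}z_3$. Its corners occupy the two empty boxes of the table and the boxes $P1,P2,P3,P4,P6,P8$. The presentation is therefore still octagonal and satisfies ($*$), and it now presents the free group on $z_0,z_1,z_2$. Section 5, with $e=1$, gives conclusions 1–3 for this free group, inside another torsion-free convex cocompact group.

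## References

[BR] O. Baker and T. R. Riley, *Cannon–Thurston maps do not always exist*, Forum Math. Sigma 1 (2013), e3.

[BBD] J. Barnard, N. Brady and P. Dani, *Super-exponential distortion of subgroups of CAT(−1) groups*, Algebr. Geom. Topol. 7 (2007), 301–308.

[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[CT] J. W. Cannon and W. P. Thurston, *Group invariant Peano curves*, Geom. Topol. 11 (2007), 1315–1355.

[DH] M. Desgroseilliers and F. Haglund, *On some convex cocompact groups in real hyperbolic space*, Geom. Topol. 17 (2013), 2431–2484.

[Du] B. Dular, *A surface-group action on real-hyperbolic space with no Cannon–Thurston map*, arXiv:2611.03855 (2026).

[HMS] R. Halder, M. Mj and P. Sardar, *Landing rays and ray Cannon–Thurston maps*, arXiv:2503.17815 (2025).

[LS] R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.

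[MO] Y. Matsuda and S. Oguni, *On Cannon–Thurston maps for relatively hyperbolic groups*, J. Group Theory 17 (2014), 41–47.

[M1] M. Mj, *Cannon–Thurston maps for surface groups*, Ann. of Math. 179 (2014), 1–80.

[M2] M. Mj, *Cannon–Thurston maps*, Proceedings of the International Congress of Mathematicians (Rio de Janeiro, 2018), Vol. II, 885–917.

[Pr] *A real hyperbolic convex cocompact group with a free subgroup without Cannon-Thurston map and another free subgroup with proper conjugation*, preprint, arXiv:2612.12693 (2026).

[W] D. T. Wise, *Incoherent negatively curved groups*, Proc. Amer. Math. Soc. 126 (1998), 957–964.
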